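\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Splitting theorems via second variation]
{The Bakry-\'Emery splitting theorems \\ via the second variation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two splitting theorems of Fang, Li and
Zhang for complete manifolds with nonnegative Bakry-\'Emery Ricci
curvature. It rests on the second variation formula, and needs no
Bochner formula, no Riccati equation, no property of the cut locus and
no theorem on elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

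By the theorem of Cheeger and Gromoll \cite{CG}, a complete manifold
with nonnegative Ricci curvature which contains a line is a Riemannian
product with $\R$. Fang, Li and Zhang \cite{FLZ} found two extensions
of this result to the Bakry-\'Emery Ricci curvature. In this paper we
derive both of them, and hence also the classical theorem, directly
from the second variation formula.

Throughout, $(M,g)$ is a complete connected Riemannian $n$-manifold
without boundary, $d$ is its distance, and $\phi\in C^2(M)$. Geodesics
have unit speed, and a line is a geodesic $\gamma:\R\to M$ with
$d(\gamma(s),\gamma(t))=|s-t|$ for all $s,t$. The $\infty$-dimensional
Bakry-\'Emery Ricci curvature \cite{BE} is the tensor $\Ric+\Hess\phi$.
The main result of \cite{FLZ} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{FLZ}}]\label{t1}
Assume that $\Ric+\Hess\phi\geq0$ and $\sup_M\phi<\infty$. Then $M$ is
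isometric to $N\times\R^l$ for some $l\geq0$, where $N$ is complete and
contains no line, and $\phi$ is constant on $\{y\}\times\R^l$ for every
$y\in N$.
\end{theorem}

For a real number $m>n$, the $m$-dimensional Bakry-\'Emery Ricci
curvature is
$$\Ric_{m,n}=\Ric+\Hess\phi-\frac{d\phi\otimes d\phi}{m-n}.$$
When this tensor is nonnegative, no bound on $\phi$ is required.

\begin{theorem}[{\cite[Theorem 1.3]{FLZ}}]\label{t2}
Assume that $\Ric_{m,n}\geq0$ for some real $m>n$. Then the conclusion
of Theorem \ref{t1} holds, and $N$, with the function induced by
$\phi$, satisfies $\Ric_{m-l,n-l}\geq0$.
\end{theorem}

For bounded $\phi$, Theorem \ref{t1} goes back to Lichnerowicz
\cite{Li}; see also Wei and Wylie \cite{WW}. Later extensions include
\cite{Wy, KWW}.

Our proof combines two observations. First, the index form of a line
$\sigma$ is nonnegative and almost vanishes on long tent functions, so
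the Cauchy-Schwarz inequality forces $R(\cdot,\dot\sigma)\dot\sigma=0$.
Second, the second derivative test at the junction of three geodesics
shows that, if there is one line, then there is a line through every
point. Together these facts make the Busemann function affine. The
function $\phi$ is handled once, by integration by parts along a
geodesic, and from then on the two theorems have the same proof.

Section 2 contains the estimates, and Section 3 deduces Theorems
\ref{t1} and \ref{t2}. In Section 4 we compare the argument with
earlier ones and record the ideas taken from them.

\section{Estimation of the distance by the second variation}

The proofs in \cite{CG, FLZ, WW, Wy} show that the Busemann function
is harmonic (in the weighted sense, when $\phi$ is present), by a
Laplacian comparison theorem and the strong maximum principle. They
then apply elliptic regularity and the Bochner formula. Eschenburg and
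Heintze \cite{EH} dispensed with elliptic regularity in the classical
case, while keeping the Bochner-Riccati identity and the Hopf-Calabi
maximum principle. We will use only the Hopf-Rinow theorem and
inequality \eqref{e1} below. In this section we assume the hypotheses
of either Theorem \ref{t1} or Theorem \ref{t2}.

Let $\sigma$ be a geodesic, $x=\sigma(0)$, and $v\in T_xM$ a unit
vector, not necessarily normal to $\sigma$. Let $V$ be the parallel
field along $\sigma$ with $V(0)=v$, and put
$$K_v(t)=\langle R(V,\dot\sigma)\dot\sigma,V\rangle(t).$$
For an orthonormal basis $e_1,\dots,e_n$ of $T_xM$ we have
$\sum_iK_{e_i}=\Ric(\dot\sigma,\dot\sigma)$. Given a continuous
piecewise smooth function $\eta$ on $[\alpha,\beta]$, consider the
curves $c_s(t)=\exp_{\sigma(t)}(s\eta(t)V(t))$. The length of $c_s$ is
at most $\frac12\int_\alpha^\beta(1+|\dot c_s|^2)\,dt$. So the first
and second variation formulas for the energy give, as $s\to0$,
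\begin{equation}\label{e1}
\begin{split}
d(c_s(\alpha),c_s(\beta))\leq{}&\beta-\alpha
+s\,(\eta(\beta)-\eta(\alpha))\langle v,\dot\sigma(0)\rangle\\
&+\frac{s^2}{2}\int_\alpha^\beta(\eta'^2-K_v\eta^2)\,dt+o(s^2).
\end{split}
\end{equation}
There is no boundary term of second order, because the curves
$s\mapsto c_s(t)$ have zero acceleration. The choice $\eta(t)=1-t/r$ on
$[0,r]$ yields
\begin{equation}\label{e2}
d(\exp_x(sv),\sigma(r))\leq r-s\langle v,\dot\sigma(0)\rangle
+\frac{s^2}{2}Q_{\sigma,r}(v)+o(s^2),
\end{equation}
where
$$Q_{\sigma,r}(v)=\frac1r-\int_0^r\Big(1-\frac tr\Big)^2K_v(t)\,dt.$$

\begin{lemma}\label{l1}
There is a continuous function $C>0$ on $M$ such that, for every
geodesic $\sigma$ with $\sigma(0)=x$, every $r>0$ and every orthonormal
basis $e_1,\dots,e_n$ of $T_xM$,
\begin{equation}\label{e3}
\sum_{i=1}^nQ_{\sigma,r}(e_i)\leq\frac{C(x)}{r}
-\langle\nabla\phi(x),\dot\sigma(0)\rangle.
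\end{equation}
\end{lemma}

\begin{proof}
Put $f=\phi\circ\sigma$ and $\eta=1-t/r$. The left side of \eqref{e3}
equals $\frac nr-\int_0^r\eta^2\Ric(\dot\sigma,\dot\sigma)\,dt$, and
$$\int_0^r\eta^2f''\,dt=-f'(0)+\frac2r\int_0^r\eta f'\,dt.$$
In the case of Theorem \ref{t1}, we have
$-\Ric(\dot\sigma,\dot\sigma)\leq f''$ and
$$\frac2r\int_0^r\eta f'\,dt=\frac{2}{r^2}\int_0^r(f(t)-f(0))\,dt
\leq\frac2r\big(\sup\phi-\phi(x)\big),$$
so we can take $C=n+2(\sup\phi-\phi)$. In the case of Theorem \ref{t2},
we have $-\Ric(\dot\sigma,\dot\sigma)\leq f''-f'^2/(m-n)$ and
$$\frac2r\,\eta f'-\frac{(\eta f')^2}{m-n}\leq\frac{m-n}{r^2},$$
so we can take $C=m$.
\end{proof}

\begin{lemma}\label{l2}
Let $\sigma$ be a line. Then $K_v\equiv0$ for every unit vector
$v\in T_{\sigma(0)}M$, and $\nabla\phi$ is orthogonal to
$\dot\sigma(0)$.
\end{lemma}

\begin{proof}
Put $x=\sigma(0)$ and $\bar\sigma(t)=\sigma(-t)$. Since $\sigma$
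minimizes, \eqref{e1} shows that the symmetric bilinear form
$$I_v(\eta,\xi)=\int_\R(\eta'\xi'-K_v\eta\xi)\,dt$$
is positive semidefinite on continuous piecewise smooth functions with
compact support. For $\eta_r(t)=\max\{0,1-|t|/r\}$ we have
$$I_v(\eta_r,\eta_r)=Q_{\sigma,r}(v)+Q_{\bar\sigma,r}(v).$$
Complete $v$ to an orthonormal basis and add the inequalities
\eqref{e3} for $\sigma$ and $\bar\sigma$. The terms with $\nabla\phi$
cancel, and each $I_{e_i}(\eta_r,\eta_r)$ is nonnegative, so
$I_v(\eta_r,\eta_r)\leq2C(x)/r$. By the Cauchy-Schwarz inequality,
$I_v(\eta_r,\xi)\to0$ as $r\to\infty$ for every fixed $\xi$. But
$|\eta_r'|\leq1/r$ and $\eta_r\to1$ locally uniformly, so this limit is
$-\int_\R K_v\xi\,dt$. Hence $K_v\equiv0$.

Now $Q_{\sigma,r}=Q_{\bar\sigma,r}=1/r$. Letting $r\to\infty$ in
\eqref{e3}, for both $\sigma$ and $\bar\sigma$, gives
$\langle\nabla\phi(x),\dot\sigma(0)\rangle=0$.
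\end{proof}

\begin{lemma}\label{l3}
Let $\gamma$ be a line, and let
$$E_T(y)=d(y,\gamma(T))+d(y,\gamma(-T))-2T.$$
Then $E_T(z)\to0$ as $T\to\infty$, for every $z\in M$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $D=d(z,\gamma(0))$ about $z$, and
put $A=\max_BC$. Fix $k>0$, and take any $T>2D$ so large that
\begin{equation}\label{e4}
\frac{2A}{T-2D}<\frac k2\,e^{-kD}.
\end{equation}
Consider the function
$$F(y)=E_T(y)-\frac1k\,e^{-kd(y,z)}.$$
Since $E_T\geq0=E_T(\gamma(0))$, we have $F>F(\gamma(0))$ outside $B$.
So $F$ attains its minimum over $M$ at a point $x\in B$. This minimum
is negative, and therefore $E_T(x)<1/k$.

We claim that $d(x,z)<2A/k$. Suppose not. Join $x$ to $\gamma(T)$,
$\gamma(-T)$ and $z$ by minimal geodesics $\sigma_1,\sigma_2,\sigma_3$.
Denote their lengths by $r_j$ and their initial vectors by $u_j$, and
put $Q_j=Q_{\sigma_j,r_j}$ and $\lambda=e^{-kr_3}$. Then
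$$r_1,r_2\geq T-2D,\qquad 2A/k\leq r_3\leq D.$$
The function $\rho\mapsto-e^{-k\rho}/k$ is increasing, and its first
two derivatives at $r_3$ are $\lambda$ and $-k\lambda$. So \eqref{e2}
gives, for each unit vector $v\in T_xM$,
\begin{align*}
0&\leq F(\exp_x(sv))-F(x)\\
&\leq-s\langle v,u_1+u_2+\lambda u_3\rangle\\
&\quad+\frac{s^2}{2}\Big(Q_1(v)+Q_2(v)+\lambda Q_3(v)
-k\lambda\langle v,u_3\rangle^2\Big)+o(s^2).
\end{align*}
As $s$ may have either sign, $u_1+u_2+\lambda u_3=0$, and the
coefficient of $s^2$ is nonnegative. Sum this coefficient over an
orthonormal basis and apply \eqref{e3} to the three geodesics. The
terms with $\nabla\phi$ add up to
$-\langle\nabla\phi(x),u_1+u_2+\lambda u_3\rangle=0$, and we are left
with
$$0\leq\frac{A}{r_1}+\frac{A}{r_2}+\lambda\Big(\frac{A}{r_3}-k\Big)
\leq\frac{2A}{T-2D}-\frac k2\,e^{-kD}.$$
This contradicts \eqref{e4} and proves the claim.

Since $E_T$ is $2$-Lipschitz, $0\leq E_T(z)\leq(1+4A)/k$ for all large
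$T$. The lemma follows, because $A$ does not depend on $k$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
If $M$ has no line, take $N=M$ and $l=0$. Otherwise let $\gamma$ be a
line. By the triangle inequality, $T-d(y,\gamma(T))$ is nondecreasing
in $T$ and at most $d(y,\gamma(0))$. Its limit is the Busemann function
$b$, which is $1$-Lipschitz. By Lemma \ref{l3},
\begin{equation}\label{e5}
b(y)=\lim_{T\to\infty}\big(T-d(y,\gamma(T))\big)
=\lim_{T\to\infty}\big(d(y,\gamma(-T))-T\big).
\end{equation}

We first find a line through an arbitrary point $x\in M$. Let
$\sigma_T^\pm$ be minimal geodesics from $x$ to $\gamma(\pm T)$. Along
some sequence $T\to\infty$ they converge to geodesics $\sigma^\pm$. For
fixed $t\geq0$ and large $T$,
$$d(\sigma_T^\pm(t),\gamma(\pm T))=d(x,\gamma(\pm T))-t,$$
so \eqref{e5} gives $b(\sigma^\pm(t))=b(x)\pm t$. Thus the curve
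defined by $\sigma(\pm t)=\sigma^\pm(t)$, $t\geq0$, satisfies
$b(\sigma(t))=b(x)+t$ for all $t\in\R$. As $b$ is $1$-Lipschitz,
$$|t-t'|\leq d(\sigma(t),\sigma(t'))\leq|t-t'|.$$
Hence $\sigma$ is a line. Put $u=\dot\sigma(0)$.

Next we show that $b$ is affine along geodesics. The Lipschitz bound
gives, for $y\in M$ and $r>0$,
$$r-d(y,\sigma(r))\leq b(y)-b(x)\leq d(y,\sigma(-r))-r.$$
Take $y=\exp_x(sv)$ with $|v|=1$, and apply \eqref{e2} to the two
halves of $\sigma$. For both of them $Q=1/r$ by Lemma \ref{l2}, so
$$\big|b(\exp_x(sv))-b(x)-s\langle v,u\rangle\big|
\leq\frac{s^2}{2r}+o(s^2)$$
for each fixed $r$. Since $r$ is arbitrary,
\begin{equation}\label{e6}
b(\exp_x(sv))=b(x)+s\langle v,u\rangle+o(s^2).
\end{equation}
This holds at every $x$. So the restriction $h$ of $b$ to any geodesic
satisfies $h(t+s)+h(t-s)-2h(t)=o(s^2)$ for each $t$. Such a continuous
function is affine, by the following classical argument of Schwarz.
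Let $\ell$ be the affine function which agrees with $h$ at
$\alpha<\beta$, and let $\epsilon>0$. The functions
$\pm(h-\ell)+\epsilon(t-\alpha)(t-\beta)$ have second differences
$2\epsilon s^2+o(s^2)$, so they have no maximum in $(\alpha,\beta)$.
They are therefore nonpositive on $[\alpha,\beta]$, and letting
$\epsilon\to0$ gives $h=\ell$ there.

It follows from this and \eqref{e6} that
$b(\exp_xw)=b(x)+\langle w,u\rangle$ for all $w\in T_xM$. Hence $b$ is
smooth, $\nabla b(x)=u$ and $\Hess b=0$. So $\nabla b$ is a parallel
unit field, and $\langle\nabla\phi,\nabla b\rangle=0$ by Lemma
\ref{l2}. The flow $\Phi_t$ of $\nabla b$ consists of isometries, and
satisfies $b\circ\Phi_t=b+t$ and $\phi\circ\Phi_t=\phi$. Put
$M'=b^{-1}(0)$. The map
$$M'\times\R\to M,\qquad(y,t)\mapsto\Phi_t(y),$$
has the smooth inverse $x\mapsto(\Phi_{-b(x)}(x),b(x))$. It is an
isometry, because the isometries $\Phi_t$ preserve $\nabla b$, which is
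a unit normal to $M'$.

Finally, the factor $M'$ is complete and connected. Its Ricci tensor
and the Hessian of $\phi|_{M'}$ are the restrictions of those on $M$.
So $(M',\phi|_{M'})$ satisfies the same hypothesis as $(M,\phi)$, with
$(m,n)$ replaced by $(m-1,n-1)$ in the case of Theorem \ref{t2}. We
repeat the construction until, after $l\leq n$ steps, the remaining
factor $N$ has no line. This proves both theorems.
\end{proof}

\begin{remark}\label{r1}
The bound $\sup\phi<\infty$ can be relaxed to
$\max\{\phi(y):d(p,y)\leq r\}=o(r)$ for a fixed point $p$; compare
\cite[Remark 3.1]{FLZ}. Indeed, for $x$ in a compact set $B$, the proof
of Lemma \ref{l1} then gives \eqref{e3} with $C(x)/r$ replaced by a
nonincreasing function $\omega(r)$ which depends on $B$ and tends to
$0$ as $r\to\infty$. This is enough for Lemma \ref{l2}. In Lemma
\ref{l3}, given $\delta>0$, choose
$k\geq\max\{1/\delta,2\omega(\delta)\}$. The same argument shows that
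$d(x,z)<\delta$, and so $E_T(z)\leq3\delta$, for all large $T$. The
rest of the proof is unchanged.
\end{remark}

\section{Some remarks}

The closest earlier argument, and the most elementary one known to us,
is that of Eschenburg and Heintze \cite{EH} for constant $\phi$. We
have kept its outline: find a line through every point, trap $b$
between two distance functions, and conclude that $b$ is affine. That
proof has four further ingredients:
\begin{enumerate}
\item the Bochner-Riccati identity, which gives the Laplacian
comparison;
\item the smoothness of the distance off the cut locus, which provides
support functions for the Busemann functions;
\item the Hopf-Calabi maximum principle for functions which are
subharmonic in the barrier sense;
\item the convergence of the Hessians of the support functions,
followed by a second use of the Riccati identity to show that the limit
vanishes.
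\end{enumerate}
Here (1) and (2) are replaced by \eqref{e2} and its trace, which are
valid along every geodesic. Item (3) is replaced by one second
derivative test, made before any limit is taken, and (4) by the
Cauchy-Schwarz inequality. The weighted case costs only the few lines
of Lemma \ref{l1}. In Lemma \ref{l3} the terms with $\nabla\phi$ cancel
exactly, so no estimate of the drift is needed. The regularity
$\phi\in C^2$ also causes no extra work, since we never solve or
differentiate an equation involving $\phi$.

The individual devices have earlier sources. Bounding the distance from
above by an explicit variation is the method of Wu \cite{Wu}. For
$\sup\phi<\infty$, the computation in Lemma \ref{l1} is the one that
opens \cite[Section 2]{FLZ}; for finite $m$ it is a form of the usual
weighted Laplacian comparison. For constant $\phi$, the conclusion of
Lemma \ref{l2} is a classical fact about geodesics without conjugate
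points, usually proved with Jacobi tensors; see \cite{EO}, and
\cite{Ca} for a weighted Lorentzian version. Testing a nonnegative
index form with cut-off functions is familiar from the theory of stable
minimal surfaces \cite{FS}. Lemma \ref{l3} is a qualitative form of the
excess estimate of Abresch and Gromoll \cite{AG}, of which weighted
versions appear in \cite{WW, Ja}. Its exponential term is the barrier
from Hopf's proof of the strong maximum principle, see \cite{C}, so the
lemma may be read as a direct proof of the one instance of that
principle which the theorem needs. What we add is the arrangement of
these ideas so that the whole proof follows from the single inequality
\eqref{e1}.

\end{document}
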